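\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bg}{\overline{g}}
\newcommand{\bmu}{\overline{\mu}}

\title[The optimal Dynkin condition]{The optimal Dynkin condition for manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a bound $\gamma<(n-1)/(n-2)$ on the Neumann--Dynkin constant of a complete Riemannian $n$-manifold, with or without boundary, implies local volume doubling and a local Poincar\'e inequality. The range known so far was $\gamma<1/(n-2)$. The new range is optimal: both conclusions fail at $\gamma=(n-1)/(n-2)$, already among smooth bounded Euclidean domains. The same number is the threshold for Gromov--Hausdorff precompactness and for bounds on the Neumann spectral gap and the logarithmic Sobolev constant. The proof uses a time change whose weighted Ricci curvature of effective dimension one is bounded below.
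\end{abstract}

\maketitle

\section{Introduction}

A lower bound on the Ricci curvature can be relaxed by asking only that the heat flow see a limited amount of negative curvature. On manifolds without boundary, the resulting Kato and Dynkin conditions were studied by Rose and Stollmann \cite{RS}, Rose \cite{Rose}, Carron \cite{Carron}, and Carron, Mondello and Tewodrose \cite{CMT1,CMT2}. Bormann and Tewodrose \cite{BT} extended them to manifolds with boundary. These works require the Dynkin constant to stay below a dimensional number, and the largest number known to be admissible is $1/(n-2)$. In this paper we find the optimal one.

Throughout, $(M^n,g)$ is a connected, smooth, metrically complete Riemannian manifold of dimension $n\ge2$, whose boundary may be empty. We write $\mu$ and $\sigma$ for the volume and boundary measures, and $p^N$ for the Neumann heat kernel. The functions $\Ric_-$ and $\II_-$ are the negative parts of the lowest eigenvalues of the Ricci tensor and of the second fundamental form of $\partial M$. For a non-negative Radon measure $\alpha$, set
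\[
k_T(\alpha):=\sup_{x\in M}\int_0^T\!\!\int_M p^N(s,x,y)\,d\alpha(y)\,ds .
\]
The following condition is that of \cite{BT}, with the restriction on $\gamma$ removed.

\begin{definition}
Let $T>0$ and $\gamma\ge0$. The manifold $(M,g)$ satisfies the Neumann--Dynkin condition with parameters $T,\gamma$ if
\begin{equation}\label{ND}\tag{$\mathrm{ND}_{T,\gamma}$}
k_T(\meas)\le\gamma,\qquad\text{where }\ \meas:=\Ric_-\,\mu+\II_-\,\sigma .
\end{equation}
\end{definition}

Put
\[
\gamma_n:=\frac{n-1}{n-2}\qquad(\gamma_2:=+\infty).
\]
We write $V(x,r)$ for the volume of the ball $B_r(x)$, and $f_E$ for the $\mu$-average of $f$ over $E$.

\begin{theorem}[Doubling and Poincar\'e]\label{th:main}
For every $\gamma\in[0,\gamma_n)$ there is $C=C(n,\gamma)$ such that the following holds whenever $(M^n,g)$ satisfies \eqref{ND} for some $T>0$.
\begin{enumerate}
\item For all $x\in M$ and $0<r\le R$,
\[
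V(x,R)\le C\,e^{CR/\sqrt T}\Big(\frac Rr\Big)^{n}V(x,r).
\]
\item For every ball $B$ of radius $r\le\sqrt T$ and every $f\in\mathcal C^1(M)$,
\[
\int_B|f-f_B|\,d\mu\le C\,r\int_B|df|\,d\mu .
\]
\end{enumerate}
\end{theorem}

Doubling and Poincar\'e were proved for $\gamma<1/(n-2)$ in \cite{CMT2} when $\partial M=\emptyset$, and in \cite[Theorem 1.1]{BT} when $\partial M\neq\emptyset$. Theorem \ref{th:main} enlarges this range by the factor $n-1$. In particular it covers the whole contractive class $k_T(\meas)<1$ in every dimension. No further enlargement is possible, even if the metric is flat.

\begin{theorem}[Optimality]\label{th:sharp}
Let $n\ge3$ and $T,C>0$. There are smooth compact domains $\Omega,\Omega'\subset\R^n$ which satisfy $k_T(\meas)<\gamma_n$, have intrinsic diameter at most $D(n)\sqrt T$, and have the following properties.
\begin{enumerate}
\item For some $x\in\Omega$, one has $V(x,\frac23\sqrt T)>C\,V(x,\frac13\sqrt T)$.
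\item For some ball $B$ of $\Omega'$ of radius $\frac12\sqrt T$ and some smooth function $\phi$,
\[
\int_B|\phi-\phi_B|\,d\mu>C\sqrt T\int_{\Omega'}|d\phi|\,d\mu .
\]
\item The Neumann spectral gap of $\Omega'$ is less than $1/(CT)$.
\end{enumerate}
Properties (1) and (2) also occur on complete manifolds without boundary with $k_T(\meas)<\gamma_n$.
\end{theorem}

Thus \eqref{ND} implies uniform local doubling if and only if $\gamma<\gamma_n$, and likewise for the Poincar\'e inequality. Now let $\mathcal M(n,T,\gamma)$ be the set of isometry classes of pointed $n$-manifolds satisfying \eqref{ND}.

\begin{theorem}[Precompactness]\label{th:precompact}
The set $\mathcal M(n,T,\gamma)$ is precompact in the pointed Gromov--Hausdorff topology if $\gamma<\gamma_n$. It is not precompact if $n\ge4$ and $\gamma\ge\gamma_n$, nor if $n=3$ and $\gamma>\gamma_3=2$. The negative statements remain true if the boundary is required to be empty, or required to be non-empty.
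\end{theorem}

This leaves exactly one case, $(n,\gamma)=(3,2)$, in which we do not know whether precompactness holds.

For compact manifolds, a lower bound on the Neumann spectral gap $\lambda_1$ was obtained by Rose and Wei \cite{RW} under a Kato condition on $\Ric_-$ and pointwise assumptions on the boundary. In \cite[Section 6]{BT}, the spectral gap and the logarithmic Sobolev constant are estimated when $k_T(\meas)<1/(3(n-2))$. We reach the full range.

\begin{theorem}[Neumann spectral gap]\label{th:gap}
If $(M^n,g)$ is compact, has diameter $D$, and satisfies \eqref{ND} with $\gamma<\gamma_n$, then
\[
\lambda_1\ge\frac{e^{-CD/\sqrt T}}{C\,D^{2}}
\]
for an explicit constant $C=C(n,\gamma)$.
\end{theorem}

The logarithmic Sobolev constant is treated in Theorem \ref{th:LSI}.

As in \cite{CMT2,BT}, the main tool is a time change $(M,e^{2h}g,e^{2h}\mu)$ with $h$ bounded. In those papers $h$ is chosen so that a Bakry--\'Emery condition of dimension $N>n$ holds. Proposition \ref{prop:nogo} shows that this cannot be done uniformly at $\gamma=1/(n-2)$. We ask instead for a lower bound on the weighted Ricci tensor of effective dimension $N=1$. This is a weaker requirement, and it can be met for all $\gamma<\gamma_n$. Since the weight is bounded, it still controls the volume element along geodesics. The function $h$ is obtained from a linear Neumann problem, so no Schr\"odinger semigroup is needed.

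Several ingredients are borrowed. The behaviour of curvature bounds under time change was studied by Sturm \cite{Sturm} and by Han and Sturm \cite{HS}, and Wang \cite{Wang} used such a change to make a boundary convex. Comparison geometry in effective dimension one is due to Wylie and Yeroshkin \cite{WY}. For volume and Poincar\'e estimates with bounded weights on manifolds without boundary, see Lu, Minguzzi and Ohta \cite{LMO} and Fujitani \cite{Fujitani}. The segment inequality goes back to Cheeger and Colding \cite{CC}.

The number $\gamma_n$ is known to be critical for Ricci bounds in the spectral sense. Antonelli and Xu proved global volume and diameter bounds under a positive spectral lower bound with coefficient at most $\gamma_n$ \cite{AX1}, and built connected sums when the coefficient exceeds $\gamma_n$ \cite{AX2}. Our necks are close in spirit to theirs. Conformal changes, and their link with Bakry--\'Emery tensors, are used in the spectral setting by Catino, Mari, Mastrolia and Roncoroni \cite{CMMR}. Finally, Braun, Rigoni, Rose and Tewodrose \cite{BRRT} recently proved doubling and Poincar\'e for a class of non-smooth tamed spaces, with a constant below $\min\{1,1/(2|n-2|)\}$. We do not treat non-smooth spaces.

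\section{Preliminaries}

We let $M^\circ$ be the interior of $M$, $\nu$ the outward unit normal, and $\II(X,Y)=\langle\nabla_X\nu,Y\rangle$. The Laplacian $\Delta$ is the non-negative one. Smooth functions are smooth up to the boundary, and compactly supported functions need not vanish on $\partial M$. We use the abbreviation
\[
\lambda:=\frac{n-2}{n-1}=\frac1{\gamma_n}.
\]

\subsection{Neumann heat kernel}
Let $H$ be the self-adjoint operator associated with the form $\int_M|df|^2d\mu$ on $H^1(M)$. The kernel $p^N$ of $e^{-tH}$ is smooth, positive, symmetric and sub-Markovian. For a non-negative Radon measure $\alpha$ and $\beta>0$, write
\[
P_s\alpha(x):=\int_Mp^N(s,x,y)\,d\alpha(y),\qquad G_\beta\alpha:=\int_0^\infty e^{-\beta s}P_s\alpha\,ds .
\]
By the semigroup and sub-Markov properties, $\int_{jT}^{(j+1)T}P_s\alpha\,ds\le k_T(\alpha)$ for every integer $j\ge0$. Summing over $j$ gives the standard bound
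\begin{equation}\label{eq:resolvent}
G_\beta\alpha\le\frac{k_T(\alpha)}{1-e^{-\beta T}} .
\end{equation}

Suppose that $\alpha=w\mu+v\sigma$ with $w,v\ge0$ bounded and compactly supported. By the local trace theorem, $\alpha$ belongs to the dual of $H^1(M)$. By the symmetry of $p^N$ we then have $P_s\alpha=e^{-sH}\alpha$ and $G_\beta\alpha=(H+\beta)^{-1}\alpha$.

\subsection{Barriers}
All our upper bounds on $k_T$ come from the next lemma. We denote time by $\tau$.

\begin{lemma}\label{lem:barrier}
Let $w\ge0$ and $v\ge0$ be locally bounded Borel functions on $M$ and $\partial M$. Let $W\ge0$ be a smooth function on $[0,T]\times M$ with
\[
(\partial_\tau+\Delta)W\ge w\ \text{ on }M,\qquad\partial_\nu W\ge v\ \text{ on }\partial M .
\]
Then $k_T(w\mu+v\sigma)\le\sup_MW(T,\cdot)$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\alpha=w\mu+v\sigma$ has compact support. Put $z(\tau)=\int_0^\tau P_s\alpha\,ds$. By the spectral theorem, $z$ belongs to $\mathcal C([0,T];H^1)\cap H^1(0,T;L^2)$, vanishes at $\tau=0$, and satisfies
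\[
\int_M\big(\phi\,\partial_\tau z+\langle dz,d\phi\rangle\big)\,d\mu=\int_M\phi\,d\alpha\qquad\text{for all }\phi\in H^1(M).
\]
By Green's formula, $W$ satisfies the same relation with $\ge$ for compactly supported $\phi\ge0$.

Let $Z=(z-W)_+$, so that $0\le Z\le z$. By completeness there are compactly supported Lipschitz functions $\chi_R\uparrow1$ with $|d\chi_R|\le1/R$. Subtracting the two relations with $\phi=\chi_R^2Z$, we get
\[
\frac12\frac{d}{d\tau}\int_M\chi_R^2Z^2\,d\mu\le\int_M|d\chi_R|^2Z^2\,d\mu\le R^{-2}\|z(\tau)\|_2^2 .
\]
Integrating in $\tau$ and letting $R\to\infty$ gives $z(T)\le W(T,\cdot)$ almost everywhere. By Fatou's lemma $z(T)$ is lower semicontinuous, so the inequality holds everywhere.
\end{proof}

For $0\le\chi\in\mathcal C_c^\infty(M)$, it follows that
\begin{equation}\label{eq:finite}
k_T\big(\chi(\mu+\sigma)\big)<\infty .
\end{equation}
Indeed, choose $U\in\mathcal C^\infty_c(M)$ with $\partial_\nu U\ge\chi$ on $\partial M$, and take
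\[
W=U+\|U\|_\infty+\tau(\|\chi\|_\infty+\|\Delta U\|_\infty).
\]

\subsection{Strictly convex boundaries}
We recall a classical fact.

\begin{lemma}\label{lem:convex}
If $\II$ is positive definite, then any two points of $M^\circ$ are joined by a shortest curve, and every such curve is a geodesic contained in $M^\circ$.
\end{lemma}

\begin{proof}
Shortest curves exist because $M$ is a complete, locally compact length space. Suppose that such a curve $c$, of unit speed, meets $\partial M$ at $p=c(t_0)$. Extend $g$ smoothly across the boundary near $p$, and let $\varrho$ be the signed distance to $\partial M$, negative in $M^\circ$. The Hessian of $\varrho+\varrho^2$ at $p$ is $\II+2\,d\varrho\otimes d\varrho$, so this function is strictly convex near $p$.

For small $\eta>0$, consider the short geodesic of the extended metric from $c(t_0-\eta)$ to $c(t_0+\eta)$. By strict convexity it lies in $M^\circ$, except possibly at its endpoints. It is the unique shortest curve between these endpoints, so it coincides with $c|_{[t_0-\eta,t_0+\eta]}$. This contradicts $p\in\partial M$.
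\end{proof}

\section{Neumann resolvent equation}

We first construct a bounded smooth function whose Laplacian and normal derivative absorb the negative curvature. This step puts no restriction on $\gamma$.

\begin{proposition}\label{prop:u}
Assume \eqref{ND}. Let $A>\gamma$ and $\beta:=\frac1T\log\frac{2A}{A-\gamma}$. There is $u\in\mathcal C^\infty(M)$ such that
\[
0\le u\le A,\qquad\Delta u+\beta u\ge\Ric_-\ \text{ on }M,\qquad\partial_\nu u>\II_-\ \text{ on }\partial M .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} We replace $\meas$ by a measure with smooth densities. Let $(\chi_i)$ be a locally finite smooth partition of unity with compact supports. By \eqref{eq:finite}, there are $\eps_i>0$ with
\[
\sum_i\eps_i\,k_T\big(\chi_i(\mu+\sigma)\big)\le\frac{A-\gamma}2 .
\]
Since $\Ric_-$ and $\II_-$ are continuous, there are smooth functions $w_i$ on $M$ and $v_i$ on $\partial M$ such that, on the support of $\chi_i$,
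\[
\Ric_-<w_i<\Ric_-+\eps_i,\qquad\II_-<v_i<\II_-+\eps_i .
\]
The functions $w=\sum\chi_iw_i$ and $v=\sum\chi_iv_i$ are smooth, with $w>\Ric_-$ and $v>\II_-$. The measure $\alpha=w\mu+v\sigma$ satisfies
\[
k_T(\alpha)\le\frac{A+\gamma}2=A(1-e^{-\beta T}).
\]

\textbf{Step 2.} Let $\eta_j=\chi_1+\dots+\chi_j$ and $u_j=G_\beta(\eta_j\alpha)$. By \eqref{eq:resolvent}, $0\le u_j\le A$. Moreover $u_j$ is the $H^1$ solution of
\[
\Delta u_j+\beta u_j=\eta_jw\ \text{ on }M,\qquad\partial_\nu u_j=\eta_jv\ \text{ on }\partial M ,
\]
so it is smooth up to the boundary. On a given compact set, $\eta_j=1$ for large $j$. Local elliptic estimates for the Neumann problem therefore give a subsequence converging in $\mathcal C^\infty_{\mathrm{loc}}(M)$. Its limit $u$ satisfies $0\le u\le A$, $\Delta u+\beta u=w$ and $\partial_\nu u=v$.
\end{proof}

\section{Effective dimension one via time change}

\subsection{Weighted Ricci tensors}
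For a weighted manifold $(M^n,g,e^{-\psi}\mu)$ and $N\in(-\infty,+\infty]\setminus\{n\}$, set
\[
\Ric^N:=\Ric+\nabla^2\psi-\frac{d\psi\otimes d\psi}{N-n} .
\]
For $N>n$, the Bakry--\'Emery condition $\mathrm{BE}(K,N)$ of \cite{BT} amounts to $\Ric^N\ge Kg$ in $M^\circ$ together with $\II\ge0$. For such $N$ we have $\Ric^1\ge\Ric^\infty\ge\Ric^N$, so a lower bound on $\Ric^1$ is the weakest of these curvature bounds.

\subsection{Time changes}
The time change induced by a function $h$ is $(M,\bg,\bmu)=(M,e^{2h}g,e^{2h}\mu)$. The measure $\bmu$ has density $e^{-\psi}$ with respect to the volume of $\bg$, where $\psi=(n-2)h$. We overline the tensors of this weighted manifold. All other quantities refer to $g$.

\begin{lemma}\label{lem:transfo}
We have $\overline{\II}=e^h\big(\II+(\partial_\nu h)\,g\big)$ and
\begin{align*}
\overline{\Ric}{}^\infty&=\Ric+(\Delta h)\,g-(n-2)\,dh\otimes dh,\\
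\overline{\Ric}{}^1&=\Ric+(\Delta h)\,g-\lambda\,dh\otimes dh .
\end{align*}
\end{lemma}

\begin{proof}
The formula for $\overline\II$ is the usual conformal transformation law. So are
\begin{align*}
\Ric_{\bg}&=\Ric-(n-2)(\nabla^2h-dh\otimes dh)+\big(\Delta h-(n-2)|dh|^2\big)g,\\
\overline\nabla{}^2h&=\nabla^2h-2\,dh\otimes dh+|dh|^2g .
\end{align*}
Adding $n-2$ times the second line to the first gives $\overline{\Ric}{}^\infty$. To obtain $\overline{\Ric}{}^1$, add $\frac{(n-2)^2}{n-1}\,dh\otimes dh$ and note that $(n-2)-\frac{(n-2)^2}{n-1}=\lambda$.
\end{proof}

\subsection{Time change under the Neumann--Dynkin condition}
Given $\gamma<\gamma_n$, fix any $A\in(\gamma,\gamma_n)$ and set
\begin{equation}\label{eq:constants}
K:=A\log\frac{2A}{A-\gamma},\qquad h_0:=\int_0^A\frac{dt}{1-\lambda(A-t)},\qquad\Lambda:=e^{2\lambda h_0}=(1-\lambda A)^{-2}.
\end{equation}
These numbers are finite because $\lambda A<1$. Once $A$ is chosen as a function of $n$ and $\gamma$, they depend only on $n$ and $\gamma$.

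\begin{theorem}\label{th:timechange}
Assume \eqref{ND} with $\gamma<\gamma_n$. There is $h\in\mathcal C^\infty(M)$ with $0\le h\le h_0$ such that the time change induced by $h$ satisfies
\[
\overline{\Ric}{}^1\ge-\frac KT\,\bg,\qquad\overline\II>0 .
\]
\end{theorem}

\begin{proof}
Take $u$ and $\beta$ from Proposition \ref{prop:u}, and put
\[
h=F(u),\qquad F(s):=\int_0^s\frac{dt}{1-\lambda(A-t)}\quad(0\le s\le A).
\]
On $[0,A]$ we have $0\le F\le h_0$, $F'\ge1$ and $F''=-\lambda(F')^2$. We also have $sF'(s)\le A$, since this inequality is equivalent to $(1-\lambda A)(A-s)\ge0$. By the chain rule,
\[
\Delta h-\lambda|dh|^2=F'(u)\,\Delta u\ge F'(u)(\Ric_--\beta u)\ge\Ric_--\beta A=\Ric_--\frac KT .
\]
Since $dh\otimes dh\le|dh|^2g$ and $g\le\bg$, Lemma \ref{lem:transfo} gives the bound on $\overline{\Ric}{}^1$. On the boundary, $\partial_\nu h=F'(u)\,\partial_\nu u>\II_-$, so $\overline\II>0$.
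\end{proof}

For $\gamma<1/(n-2)$, \cite[Theorem 4.1]{BT} provides a uniformly bounded time change satisfying a Bakry--\'Emery condition. That range cannot be enlarged.

\begin{proposition}\label{prop:nogo}
Let $n\ge3$ and $M_\eps=\{x\in\R^n:|x|\ge\eps\}$. Then $k_T(\meas)\le1/(n-2)$ for all $T,\eps>0$. Given $C_0,K_0\ge0$, if $\eps$ is small enough, no $h\in\mathcal C^1(M_\eps)\cap\mathcal C^2(M_\eps^\circ)$ with $0\le h\le C_0$ induces a time change satisfying $\mathrm{BE}(-K_0,\infty)$.
\end{proposition}

\begin{proof}
Here $\II=-g/\eps$. The bound on $k_T$ follows from Lemma \ref{lem:barrier} with $W=\frac1{n-2}(\eps/|x|)^{n-2}$.

Suppose that $h$ exists. By Lemma \ref{lem:transfo}, $\partial_\nu h\ge1/\eps$ and $\Delta h-(n-2)|dh|^2\ge-K_0e^{2C_0}$. Let $\Phi(r)$ be the average of $e^{(n-2)h}$ over the sphere $\{|x|=r\}$, and let $K_1=(n-2)K_0e^{nC_0}$. Then
\[
(r^{n-1}\Phi')'\le K_1r^{n-1},\qquad\eps\,\Phi'(\eps)\le-(n-2)\Phi(\eps).
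\]
Integrating twice, we find
\[
1\le\Phi(r)\le e^{(n-2)C_0}(\eps/r)^{n-2}+\frac{K_1r^2}{2n} .
\]
This is false for $r=\sqrt\eps$ and $\eps$ small.
\end{proof}

\section{Doubling, Poincar\'e and limit spaces}

\subsection{Comparison in effective dimension one}
The next proposition combines the comparison of \cite{WY} with the argument of \cite{CC}. We give the proof because we need it in the presence of a boundary.

\begin{proposition}\label{prop:comparison}
Let $(M^n,g)$ be complete with $\II>0$, and let $\mu_\psi=e^{-\psi}\mu$ with $\psi$ smooth. Assume that, for some $\kappa>0$ and $\Lambda\ge1$,
\[
\Ric^1\ge-\kappa g,\qquad1\le e^{2\psi/(n-1)}\le\Lambda .
\]
Set $Q(R):=\Lambda^{n-1}\exp\big(\Lambda\sqrt{(n-1)\kappa}\,R\big)$.
\begin{enumerate}
\item For $x\in M$ and $0<r\le R$, we have $\mu_\psi(B_R(x))\le Q(R)(R/r)^n\mu_\psi(B_r(x))$.
\item Almost every pair $(x,z)$ is joined by a unique minimizing geodesic $c_{x,z}:[0,1]\to M^\circ$. If $E$ is a Borel set whose points are at mutual distances less than $\ell$, and $F\ge0$ is Borel, then
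\[
\int_E\int_E\int_0^1F(c_{x,z}(t))\,dt\,d\mu_\psi(z)\,d\mu_\psi(x)\le2^nQ(\ell)\,\mu_\psi(E)\int_MF\,d\mu_\psi .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $x\in M^\circ$. For a unit vector $\xi$ at $x$, let $r_\xi$ be the supremum of those $r$ such that $t\mapsto\exp_x(t\xi)$ stays in $M^\circ$ and is minimizing on $[0,r]$. By Lemma \ref{lem:convex}, every $z\in M^\circ$ equals $\exp_x(r\xi)$ for some $\xi$ with $r=d(x,z)\le r_\xi$. As in the case without boundary, it follows that $\exp_x$ maps $\{r\xi:r<r_\xi\}$ injectively, with non-zero Jacobian, onto a set of full measure. Each point of this set is joined to $x$ by a unique minimizing geodesic. In these coordinates write $\mu=J\,dr\,d\xi$, and put $\Theta=e^{-\psi}J$.

\textbf{Step 1.} We estimate $\Theta$ along one geodesic, with primes denoting $\partial_r$. The function $m=J'/J$ satisfies the Riccati inequality $m'\le-m^2/(n-1)-\Ric(\partial_r,\partial_r)$. For $m_\psi=m-\psi'$, this reads
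\[
m_\psi'+\frac{m_\psi^2}{n-1}+\frac{2\psi'm_\psi}{n-1}\le-\Ric^1(\partial_r,\partial_r)\le\kappa .
\]
Let $y=\Theta^{1/(n-1)}$, so that $m_\psi=(n-1)y'/y$. Then
\[
y''+\frac{2\psi'}{n-1}\,y'\le\frac{\kappa}{n-1}\,y .
\]
Put $a=e^{2\psi/(n-1)}$ and introduce the parameter $s(r)=\int_0^ra^{-1}$, which lies in $[r/\Lambda,r]$. We obtain
\[
y_{ss}=a(ay')'\le\omega^2y,\qquad\omega:=\Lambda\sqrt{\kappa/(n-1)} .
\]
Hence $y_s\sinh(\omega s)-\omega y\cosh(\omega s)$ is non-increasing. It tends to $0$ as $s\to0$, so $y/\sinh(\omega s)$ is non-increasing. Now use $b\le\sinh b\le be^b$ for $b\ge0$. For $r<\min\{R,r_\xi\}$ and $t\in(0,1]$, we get
\[
\frac{y(r)}{y(tr)}\le\frac{s(r)}{s(tr)}\,e^{\omega r}\le\frac\Lambda t\,e^{\omega R},
\qquad\text{that is,}\qquad
\Theta(r,\xi)\le Q(R)\,t^{1-n}\,\Theta(tr,\xi).
\]

\textbf{Step 2.} Multiply the last inequality by $F(\exp_x(tr\xi))$, integrate, and change the variable from $r$ to $tr$. This gives
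\begin{equation}\label{eq:contraction}
\int_{B_R(x)}F(c_{x,z}(t))\,d\mu_\psi(z)\le Q(R)\,t^{-n}\int_{B_{tR}(x)}F\,d\mu_\psi .
\end{equation}
The choice $F=1$, $t=r/R$ proves (1) for $x\in M^\circ$. The case $x\in\partial M$ follows by approximating $x$ with interior points.

Since $c_{x,z}(t)=c_{z,x}(1-t)$, the triple integral in (2) is twice its part over $t\in[\frac12,1]$. For such $t$ and for $x\in E\cap M^\circ$, we have $E\subset B_\ell(x)$. By \eqref{eq:contraction}, the integral in $z$ is then at most $2^nQ(\ell)\int_MF\,d\mu_\psi$. This proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Let $h$ be given by Theorem \ref{th:timechange}. Then
\[
g\le\bg\le e^{2h_0}g,\qquad\mu\le\bmu\le e^{2h_0}\mu,\qquad1\le e^{2\psi/(n-1)}=e^{2\lambda h}\le\Lambda .
\]
In particular $\bg$ is complete. Proposition \ref{prop:comparison} applies to $(M,\bg,\bmu)$ with $\kappa=K/T$, so that
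\[
Q(R)=\Lambda^{n-1}\exp\big(\Lambda\sqrt{(n-1)K}\,R/\sqrt T\big).
\]
The balls $B'$ of $\bg$ satisfy $B'_r(x)\subset B_r(x)\subset B'_{e^{h_0}r}(x)$. Therefore
\[
V(x,R)\le\bmu\big(B'_{e^{h_0}R}(x)\big)\le e^{(n+2)h_0}\,Q(e^{h_0}R)\Big(\frac Rr\Big)^nV(x,r),
\]
which is (1).

Next let $p\ge1$, and let $E$ be a set of positive measure whose points are at mutual $\bg$-distances less than $\ell$. Let $E^*$ be a Borel set containing all minimizing $\bg$-geodesics between points of $E\cap M^\circ$. Such a geodesic $c_{x,z}$ has $g$-speed less than $\ell$, so
\[
|f(x)-f(z)|^p\le\ell^p\int_0^1\big(|df|^p\,1_{E^*}\big)(c_{x,z}(t))\,dt .
\]
Jensen's inequality and Proposition \ref{prop:comparison}(2) now yield
\begin{equation}\label{eq:weakP}
\begin{aligned}
\int_E|f-f_E|^p\,d\mu&\le\frac1{\mu(E)}\int_E\int_E|f(x)-f(z)|^p\,d\bmu(z)\,d\bmu(x)\\
&\le2^ne^{4h_0}Q(\ell)\,\ell^p\int_{E^*}|df|^p\,d\mu .
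\end{aligned}
\end{equation}
For $E=B_r(x_0)$ we may take $\ell=2e^{h_0}r$ and $E^*=B_\ell(x_0)$, because each point of $c_{x,z}$ lies within $g$-distance $\ell/2$ of $x$ or of $z$. With $p=1$, this is a weak Poincar\'e inequality with dilation factor $2e^{h_0}$.

It remains to remove the dilation. We use the theorem of Jerison \cite{Jerison}, in the form given in \cite[Section 9]{HK}. It says that, in a proper geodesic space, doubling and a weak $L^1$ Poincar\'e inequality at scales up to a fixed multiple of $r$ imply the $L^1$ Poincar\'e inequality without dilation on balls of radius $r$. The new constant depends only on the two given constants and on the dilation factor. For $r\le\sqrt T$ these depend only on $n$ and $\gamma$, which proves (2). \qed

\subsection{Limit spaces}
By Theorem \ref{th:main}(1), if $\gamma<\gamma_n$ and $r\le R$, an $r$-separated subset of a ball of radius $R$ has at most $Ce^{3CR/\sqrt T}(6R/r)^n$ points. Gromov's criterion \cite[Proposition 5.2]{Gromov} then gives the first assertion of Theorem \ref{th:precompact}. The same bound passes to limit spaces, which therefore have Hausdorff dimension at most $n$.

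\begin{remark}
The Mosco--Gromov--Hausdorff precompactness theorem \cite[Theorem 5.1]{BT} uses \eqref{ND} only through doubling and Poincar\'e, by way of \cite[Theorem 1.17]{CMT1}. It therefore holds for all $\gamma<\gamma_n$.
\end{remark}

\subsection{Examples at the threshold}
In this subsection $n\ge3$. The number $k_T(\meas)$ is unchanged when $(g,T)$ is replaced by $(c^2g,c^2T)$, so we take $T=1$.

Let $0<\delta<\eps\le1/100$. Let $f$ be the convolution of one of the two functions
\[
t\mapsto\eps+|t|\quad\text{(the \emph{neck})},\qquad t\mapsto\eps+\max\{t,0\}\quad\text{(the \emph{hair})}
\]
with an even non-negative mollifier supported in $[-\delta,\delta]$. Then $f$ is smooth and convex, $f\ge\eps$ and $|f'|\le1$. It agrees with the original function for $|t|\ge\delta$, and $f\le\eps+\delta$ on $[-\delta,\delta]$.

Consider the warped product $M_f=(\R\times\mathbb S^{n-1},\,dt^2+f^2g_{\mathbb S^{n-1}})$. Its Ricci eigenvalues are $-(n-1)f''/f$ and $-f''/f+(n-2)(1-f'^2)/f^2$. Hence
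\[
\Ric_-=(n-1)f''/f .
\]
On functions of $t$, its Laplacian is $L\phi=-f^{1-n}(f^{n-1}\phi')'$.

Fix a smooth function $\chi$ with $\chi=1$ on $(-\infty,1]$, $\chi=0$ on $[2,\infty)$ and $-2\le\chi'\le0$. For $\rho\ge2\eps$, define
\begin{equation}\label{eq:U}
U(t):=(n-1)(\eps+\delta)^{n-2}\int_{f(t)}^\infty s^{1-n}\chi(s/\rho)\,ds,\qquad b:=2(n-1)(\eps+\delta)^{n-2}\rho^{-n}.
\end{equation}

\begin{lemma}\label{lem:U}
The function $U$ is non-negative, vanishes where $f\ge2\rho$, and is locally constant for $|t|\ge2\rho$. It satisfies
\[
LU+b\ge(n-1)\frac{f''}f .
\]
If $\rho^2=2^n(n-2)$ and $\delta$ is small enough in terms of $\eps$ and $n$, then $\sup U+b<\gamma_n$.
\end{lemma}

\begin{proof}
The first sentence is clear from the definition. We compute
\[
LU=(n-1)(\eps+\delta)^{n-2}f^{1-n}\big(\chi(f/\rho)f''+\rho^{-1}\chi'(f/\rho)f'^2\big).
\]
On the support of $f''$ we have $f\le\eps+\delta\le\rho$, so the first term is at least $(n-1)f''/f$. The second term vanishes unless $f\ge\rho$, so it is at least $-b$.

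Next, $\sup U\le\gamma_n(\eps+\delta)^{n-2}\big(\eps^{2-n}-(2\rho)^{2-n}\big)$. For the stated value of $\rho$, we have $b=\gamma_n(\eps+\delta)^{n-2}\,2^{1-n}\rho^{2-n}$. Thus
\[
\sup U+b\le\gamma_n(\eps+\delta)^{n-2}\big(\eps^{2-n}-2^{1-n}\rho^{2-n}\big).
\]
As $\delta\to0$, the right-hand side tends to $\gamma_n\big(1-2^{1-n}(\eps/\rho)^{n-2}\big)<\gamma_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Take $\rho^2=2^n(n-2)$ and, for each $\eps$, choose $\delta$ as in Lemma \ref{lem:U}. Lemma \ref{lem:barrier} with $W=U+b\tau$ shows that $k_1(\meas)<\gamma_n$ on $M_f$. We now transfer this bound to thin Euclidean domains.

\textbf{Step 1.} Extend $f|_{[-3\rho,3\rho]}$ to a function $\tilde f$ on $[-4\rho,4\rho]$ that is concave on the two added intervals and vanishes at $\pm4\rho$. We do this in such a way that, for $0<\theta\le1/20$,
\[
\Omega_\theta:=\{(t,y)\in[-4\rho,4\rho]\times\R^{n-1}:|y|\le\theta\tilde f(t)\}
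\]
is a smooth domain. Its intrinsic diameter is at most $9\rho$. Where $|t|\ge3\rho$, the boundary satisfies $\II\ge0$. Where $|t|\le3\rho$, setting $S=(1+\theta^2f'^2)^{1/2}$, we have
\[
\nu=S^{-1}\big(-\theta f',\,y/|y|\big),\qquad\II_-=\theta f''S^{-3}.
\]

Let $\eta(t)\in[0,1]$ be smooth, equal to $1$ for $|t|\le2\rho$ and to $0$ for $|t|\ge3\rho$, with $t\eta'\le0$. For both profiles, $f'\eta'\le0$. Define
\[
q:=\frac{(b+\theta)\eta-U''}{2(n-1)},\qquad\widetilde U(t,y):=U(t)+q(t)|y|^2 .
\]
In this step, $C_1$ denotes a sufficiently large constant which may depend on $f$ but not on $\theta$. In the interior,
\[
\Delta\widetilde U=-(b+\theta)\eta-q''|y|^2\ge-b-C_1\theta .
\]
On the part of the boundary where $|t|\le3\rho$,
\[
S\,\partial_\nu\widetilde U=\frac{\theta f}{n-1}\big(LU+(b+\theta)\eta\big)-\theta^3f^2f'q' .
\]
For $|t|\le2\rho$, Lemma \ref{lem:U} bounds the right-hand side below by
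\[
\theta f''+\frac{\theta^2\eps}{n-1}-C_1\theta^3,
\]
which is at least $\theta f''$ when $\theta$ is small. For $2\rho\le|t|\le3\rho$ we have $LU=f''=0$ and $f'q'\le0$, so the right-hand side is again at least $\theta f''$. For $|t|\ge3\rho$, the function $\widetilde U$ is locally constant. Hence $\partial_\nu\widetilde U\ge\II_-$ on all of $\partial\Omega_\theta$.

Since $|\widetilde U-U|\le C_1\theta$, Lemma \ref{lem:barrier} applies to $W=\widetilde U+b\tau+C_1\theta(1+\tau)$. For small $\theta$, it gives
\[
k_1(\meas)\le\sup U+b+3C_1\theta<\gamma_n .
\]

\textbf{Step 2.} From now on $c,c'>0$ depend only on $n$. Every point of $\Omega_\theta$ with $|t|\le1$ is within distance $1/10$ of the point $(t,0)$.

Take the hair and $x=(-\frac13,0)$. The ball $B_{1/3}(x)$ is contained in $\{-\frac23<t<0\}$, where $f\le2\eps$. The ball $B_{2/3}(x)$ contains $\{\frac1{10}\le t\le\frac15\}$, where $f\ge\frac1{10}$. Therefore
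\[
V(x,\tfrac23)\ge c\,\eps^{1-n}\,V(x,\tfrac13),
\]
which gives (1) for small $\eps$.

Take the neck and $B=B_{1/2}(0)$. Let $\phi(t)$ be smooth, equal to $\pm1$ for $\pm t\ge\eps$, with $|\phi'|\le2/\eps$. The ball $B$ contains both slabs $\{\frac14\le\pm t\le\frac13\}$. So for $p\in\{1,2\}$,
\[
\inf_{a\in\R}\int_B|\phi-a|^p\,d\mu\ge c\,\theta^{n-1},\qquad\int_{\Omega_\theta}|d\phi|^p\,d\mu\le c'\,\theta^{n-1}\eps^{n-p}.
\]
For small $\eps$, the case $p=1$ gives (2), and the case $p=2$ gives (3).

The same inclusions hold in $M_f$ for balls centred on $\{t=-\frac13\}$ and on $\{t=0\}$, since these spheres have diameter at most $2\pi\eps<\frac1{10}$. The same estimates follow, without the factor $\theta^{n-1}$. This proves the last assertion.
\end{proof}

To contradict precompactness we attach many hairs to $\R^n$. Separating them costs a term of order $\eps^{n-2}$ in the Dynkin constant, while the heat absorbed by a hair saves a term of order $\eps$.

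\begin{proof}[End of the proof of Theorem \ref{th:precompact}]
Fix an integer $k\ge2$. Choose distinct points $x_1,\dots,x_k$ in the intersection of the unit ball of $\R^n$ with a hyperplane $\Pi$ through the origin. Choose $\rho\in(0,1)$ so that the closed balls of radius $3\rho$ about these points are disjoint. Let $f$ be the hair, with $\eps\le\min\{\rho/8,1/100\}$ and $\delta=\eps^3$.

The region $\{t\ge\delta\}$ of $M_f$ is Euclidean, with radial coordinate $f$. We may thus replace each ball $B_{3\rho}(x_j)$ by a copy of $\{f<3\rho\}\subset M_f$. The result is a complete smooth manifold $M$ with $k$ cylindrical ends.

\textbf{Step 1.} Let $U$ and $b$ be given by \eqref{eq:U} with the present $\rho$. Let $\xi(t)\in[0,1]$ be smooth, equal to $1$ on $[-1,\rho/4]$ and to $0$ outside $(-2,\rho/2)$, with $\xi'\le2$ everywhere and $\xi'\le0$ on $[-1,\infty)$. Put
\[
\zeta(t):=\frac{\eps^{n-1}}8\int_t^\infty f(s)^{1-n}\xi(s)\,ds .
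\]
We claim that, for some $c_n>0$ depending only on $n$,
\begin{equation}\label{eq:zeta}
L\zeta\le4\zeta,\qquad0\le\zeta\le U,\qquad U-e^{-4}\zeta\le\gamma_n(1+\eps^2)^{n-2}-c_n\eps .
\end{equation}

First, $L\zeta=\frac18(\eps/f)^{n-1}\xi'$. This is non-positive for $t\ge-1$. For $t\le-1$ it is at most $\frac14$, while $\zeta\ge\frac18(1-\delta)\ge\frac1{16}$.

Second, for $t\ge\delta$ we have
\[
\zeta(t)\le\frac{\eps^{n-1}}8\int_{f(t)}^\infty s^{1-n}1_{\{s\le\rho\}}\,ds\le U(t).
\]
For $t\le\delta$ we have $\zeta\le\frac5{16}$, whereas $U\ge\gamma_n\big(1-((\eps+\delta)/\rho)^{n-2}\big)\ge\frac34$.

Third, $U\le\gamma_n(1+\eps^2)^{n-2}(\eps/f)^{n-2}$. For $t\ge\eps$, the last factor is at most $\frac12$. For $t\le\eps$, integrating only over $[\eps,2\eps]$ gives $\zeta\ge3^{1-n}\eps/8$. This proves \eqref{eq:zeta} with $c_n=e^{-4}3^{1-n}/8$.

\textbf{Step 2.} Both $U$ and $\zeta$ vanish where $f\ge2\rho$. Define
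\[
W:=U-e^{-4\tau}\zeta+b\tau
\]
on each inserted piece, and $W:=b\tau$ elsewhere. By Lemma \ref{lem:U} and \eqref{eq:zeta}, the function $W$ is smooth and non-negative, and $(\partial_\tau+\Delta)W\ge\Ric_-$. Lemma \ref{lem:barrier} gives
\[
k_1(\meas)\le\gamma_n(1+\eps^2)^{n-2}-c_n\eps+2(n-1)(2\eps)^{n-2}\rho^{-n}.
\]
Keep $k$ and $\rho$ fixed and let $\eps\to0$. The right-hand side tends to $\gamma_n$, and if $n\ge4$ it is eventually smaller than $\gamma_n$. So, for $(n,\gamma)$ as in the negative part of the theorem, $M$ satisfies $(\mathrm{ND}_{1,\gamma})$ when $\eps$ is small.

\textbf{Step 3.} For each $j$, pick $q_j\in\Pi\cap\partial B_{3\rho}(x_j)$, and let $p_j$ be the point with $t=-1$ on the radial line through $q_j$. Then $d(p_i,p_j)\ge2$ for $i\ne j$, and $d(p_j,q_j)\le4$. Moreover $d(q_i,q_j)\le4\pi$: follow the Euclidean segment, and go around the removed balls along circular arcs in $\Pi$. Thus $B_{25}(p_1)$ contains $k$ points at mutual distances at least $2$. Since $k$ is arbitrary, precompactness fails.

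Finally, the reflection in $\Pi$ extends to an isometry of $M$ that preserves $W$. Each of the two halves of $M$ has totally geodesic boundary, on which $\partial_\nu W=0$. Steps 2 and 3 apply to such a half and give examples with non-empty boundary.
\end{proof}

\section{Functional inequalities}

In this section $M$ is compact, has diameter $D$, and satisfies \eqref{ND} with $\gamma<\gamma_n$. We normalize $\mu$ to have total mass one.

\subsection{Poincar\'e inequality}

\begin{proof}[Proof of Theorem \ref{th:gap}]
Apply \eqref{eq:weakP} with $p=2$ and $E=E^*=M$, and let $\ell$ decrease to $e^{h_0}D$. With the constants \eqref{eq:constants}, we obtain
\[
\lambda_1\ge\frac{1}{2^n\Lambda^{n-1}e^{6h_0}D^2}\,\exp\Big(-\Lambda e^{h_0}\sqrt{(n-1)K}\,\frac D{\sqrt T}\Big).\qedhere
\]
\end{proof}

\subsection{Logarithmic Sobolev inequality}
Let $L_{\mathrm{LS}}$ be the least constant such that
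\[
\Ent(f^2):=\int_Mf^2\log\frac{f^2}{\|f\|_2^2}\,d\mu\le L_{\mathrm{LS}}\,\|df\|_2^2\qquad\text{for all }f\in H^1(M).
\]

\begin{theorem}\label{th:LSI}
We have $L_{\mathrm{LS}}\le C(n,\gamma,D/\sqrt T)\,D^2$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:main}(1) and \eqref{eq:weakP}, volume doubling with exponent $n+1$ and a weak $L^2$ Poincar\'e inequality hold at all scales. Their constants depend only on $n$, $\gamma$ and $D/\sqrt T$. By \cite[Theorem 5.1]{HK}, these two properties imply the Sobolev--Poincar\'e inequality
\[
\|f-f_M\|_q\le C_S\,D\,\|df\|_2,\qquad q=\frac{2(n+1)}{n-1},
\]
where $C_S$ has the same dependence. Let $F=f-f_M$. Jensen's inequality gives
\[
\Ent(F^2)\le\frac q{q-2}\,\|F\|_2^2\log\frac{\|F\|_q^2}{\|F\|_2^2}\le\frac{n+1}2\,\|F\|_q^2 .
\]
Rothaus' lemma \cite[Lemma 5.1.4]{BGL} states that $\Ent(f^2)\le\Ent(F^2)+2\|F\|_2^2$. Hence $L_{\mathrm{LS}}\le\frac{n+5}2\,C_S^2D^2$.
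\end{proof}

\begin{remark}
At $\gamma=\gamma_n$, an upper bound on the diameter gives no control of $\lambda_1$ or of $L_{\mathrm{LS}}$. This follows from Theorem \ref{th:sharp}(3) and the general inequality $L_{\mathrm{LS}}\ge2/\lambda_1$.
\end{remark}

\end{document}
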